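\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{proposition}[definition]{Proposition:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[definition]{Remark:}}
{\theorembodyfont{\rmfamily} \newtheorem{example}[definition]{Example:}}
\newenvironment{proof}{{\bf Proof:}}{\qquad \hspace*{\fill} $\Box$}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hpol}{h_{\mathrm{pol}}}
\newcommand{\plov}{\operatorname{plov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\PC}{\mathcal{P}}

\begin{document}

\title{The Optimal Bound for the Polynomial Entropy of Automorphisms in Dimension at Least Three}
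\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cantat and Paris-Romaskevich asked whether a zero entropy automorphism of a compact K\"ahler manifold of dimension $k$ has polynomial entropy at most $k^2$, and whether this bound is optimal. Hu and Jiang proved the bound for projective manifolds. We show that it is optimal in every dimension $k\geq3$: For each sufficiently large integer $a$, some automorphism of a projective manifold of dimension $k$ has polynomial entropy exactly $k^2-(k-1)^2/a$. The manifolds are blow-ups of abelian varieties. Their centers come from a first integral of the projective flow of a Jordan block.
\end{abstract}

\begin{center}
{\small{\bf Keywords:} Polynomial Entropy; Automorphisms; Jordan Form; Projective Flows; Blow-ups}
\end{center}

\section{Introduction}

By the theorems of Gromov \cite{Gro} and Yomdin \cite{Yom}, the topological entropy of an automorphism $f$ of a compact K\"ahler manifold equals the exponential growth rate of the volumes of its iterated graphs. When this rate vanishes, one measures both quantities on a polynomial scale. The number of distinguishable orbits then gives the polynomial entropy $\hpol(f)$, studied for instance by Marco \cite{Mar} and by Hauseux and Le~Roux \cite{HLR}. The volumes give the polynomial volume growth $\plov(f)$. Cantat and Paris-Romaskevich \cite{CPR} adapted Gromov's argument to obtain $\hpol(f)\leq\plov(f)$, and they deduced $\hpol(f)\leq k^2$ for zero entropy automorphisms in dimension $k\leq3$. In \cite[Question 4.1]{CPR} they asked whether this bound holds in every dimension $k$, and whether it is optimal.

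Much is now known about the volume side. After work of Dinh, Lin, Oguiso and Zhang \cite{DLOZ,LOZ}, Hu and Jiang \cite{HJ1} proved that $\plov(f)\leq k^2$ for every zero entropy automorphism of a normal projective variety of dimension $k$; see \cite{HJ2} for refinements. This answers the first half of the question for projective manifolds. The value $\plov(f)=k^2$ is attained by a unipotent Jordan block acting on the $k$-th power of an elliptic curve. However, that does not answer the second half, because the polynomial entropy of this map is only $k^2-k$ \cite[Section 4]{CPR}. For $k\geq3$ we know of no larger finite value in the literature.

We close this gap. For every $k\geq3$ and every sufficiently large integer $a$, we lift the Jordan block to an automorphism $f$ of a smooth blow-up of the torus such that
\begin{equation*}
  \hpol(f) = k^2-\frac{(k-1)^2}{a}.
\end{equation*}
Hence the bound $k^2$ is optimal in all dimensions $k\geq3$. For threefolds the construction is explicit and gives the value $9-4/a$ for every $a\geq5$.

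That blow-ups can change the polynomial entropy was noted in \cite[Section 5]{CPR}. The formula defining our centers resembles a construction from the classification of projective maps and flows by Kuiper \cite{Kui} and by Ayala and Kawan \cite{AKa}. These authors use a function which is monotone along trajectories to single out a fundamental domain, and they define conjugacies by carrying each point along its trajectory to that domain. A similar procedure applies to the projective flow of a Jordan block, which appears on the exceptional divisor when the origin of the torus is blown up. It yields a first integral, known in invariant theory as a seminvariant of binary forms (cf.~\cite{Fre}). Repeated blow-ups along its zero set magnify a window which is extremely thin in just one direction. Orbits meet this window rarely, but $k$ visits suffice to determine an orbit far more precisely than is possible on the torus. Counting orbits by their visits to small sets is also the method of \cite{HLR}. For the matching upper bound we use a local form of Gromov's argument.

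Section \ref{sec_prelim} fixes the notation and lists the results that we quote. The manifolds are built in Section \ref{sec_constr}. Section \ref{sec_count} contains the lower and the upper estimate for the number of orbits, and Section \ref{sec_mt} combines them.

\section{Preliminaries}\label{sec_prelim}

For a homeomorphism $f$ of a compact metric space $(X,d)$, put $d_n(x,x') := \max_{0\leq m<n}d(f^mx,f^mx')$. A set is \emph{$(n,\ep)$-separated} if any two of its points have $d_n$-distance greater than $\ep$. With $S(n,\ep)$ the largest cardinality of such a set, the \emph{polynomial entropy} is
\begin{equation*}
  \hpol(f) := \sup_{\ep>0}\ \limsup_{n\rightarrow\infty}\frac{\log S(n,\ep)}{\log n}.
\end{equation*}
It depends only on the topology of $X$. If it is finite, the topological entropy is zero.

Throughout, $k\geq3$ is fixed, $V:=\C^k$ carries the maximum norm, and $T:=V/\Z[i]^k$. For $x\in T$ we write $|x|$ and $|x_j|$ for the distances to zero, and we identify the sets $\{|x|<1/2\}$ in $V$ and in $T$. Lebesgue measure is denoted by $\vol$. The letters $C$ and $c$ stand for positive constants. They may depend on the manifold and on $\ep$, but not on the times $m,n$ or the scales $\rho,t$ used below. We write $A\asymp B$ if $cB\leq A\leq CB$.

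Consider the linear flow on $V$ given by
\begin{equation}\label{eq_flow}
  (F^sx)_j := \sum_{l=0}^{j-1}\binom{s}{l}x_{j-l},\qquad s\in\C.
\end{equation}
Its time-one map is the Jordan block $Fx=(x_1,x_2+x_1,\ldots,x_k+x_{k-1})$. It induces an automorphism of $T$, also called $F$, which preserves $\vol$ and $x_1$. The following boxes are adapted to $F$:
\begin{equation*}
  B_n(\delta) := \left\{y\in V\ :\ |y_j|\leq\delta n^{j-k} \mbox{ for all } j\right\},\qquad \vol B_n(\delta)=\pi^k\delta^{2k}n^{-k(k-1)}.
\end{equation*}

\begin{lemma}\label{lem_box}
Let $n\geq k$ and $\delta>0$.
\begin{enumerate}
\item[(a)] $F^mB_n(\delta)\subset B_n(3\delta)$ for $0\leq m\leq n$.
\item[(b)] Suppose that $|(F^my)_k|\leq\delta$ for $k$ integers $m\in[0,n]$ whose mutual distances are at least $n/M$. Then $y\in B_n(C\delta)$, where $C$ depends only on $k$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
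Assertion (a) follows from \eqref{eq_flow} and $\binom{m}{l}\leq n^l/l!$. For (b), let $P(s):=(F^sy)_k$, a polynomial of degree less than $k$. By Lagrange interpolation, the coefficients of $s\mapsto P(ns)$ are at most $C\delta$ in modulus. Hence $|P^{(l)}|\leq C\delta n^{-l}$ on $[0,n]$. Now $y_{k-l}$ is the $l$-th forward difference of $P$ at $0$, which is an average of $P^{(l)}$ over $[0,l]$.
\end{proof}

\begin{definition}
A \emph{model} is a smooth variety $Y$ with a projective birational morphism $Y\rightarrow V$, which is an isomorphism over $V\backslash\{0\}$, such that $F$ lifts to an automorphism of $Y$.
\end{definition}

Since $V$ is smooth, a model is the blow-up of an ideal $(g_0,\ldots,g_r)$ of polynomials without common zeros in $V\backslash\{0\}$ \cite[Theorem II.7.17, Exercise II.7.11]{Har}. Thus $Y$ is the closure in $V\times\P^r$ of the graph of
\begin{equation*}
  G := [g_0:\cdots:g_r].
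\end{equation*}
By the Nullstellensatz, $\max_i|g_i(x)|\geq c|x|^{\beta}$ for $|x|\leq1$ and some integer $\beta\geq1$. Consequently,
\begin{equation}\label{eq_apriori}
  \|dG_x\|\leq C|x|^{-\beta} \mbox{\quad for\ } 0<|x|\leq1.
\end{equation}
The ideal also defines an ideal sheaf on $T$, trivial outside the origin. Its blow-up $\nu:X\rightarrow T$ is a projective manifold which agrees with $Y$ over $\{|x|<1/2\}$, and $F$ lifts to an automorphism $f$ of $X$. We call $(X,f)$ the \emph{system of the model}. We fix a Hermitian metric on $X$ and regard $T\backslash\{0\}$ as a dense invariant subset of $X$.

We use three standard results.
\begin{enumerate}
\item[(R)] \emph{Canonical resolution} \cite{Wlo}. A complex variety has a resolution of singularities by a projective morphism, which is an isomorphism over the smooth locus and to which all automorphisms lift. A subvariety $\Sigma$ of a smooth variety $P$ acquires a smooth strict transform after finitely many blow-ups with smooth centers. These centers lie over the singular locus of $\Sigma$ and are invariant under all automorphisms of the pair $(P,\Sigma)$.
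\item[(L)] \emph{Lelong's inequality} \cite[Chapter 3]{GHa}. A closed analytic subset of pure dimension $k$ of a Euclidean ball of radius $\delta$, passing through the center, has volume at least $\pi^k\delta^{2k}/k!$, whatever the dimension of the ball.
\item[(B)] \emph{Crofton's formula and B\'ezout's theorem.} Let $G_1,\ldots,G_k$ be rational maps from $\C^k$ to projective spaces, given by polynomials of degree at most $D$. Let $\FS$ be the Fubini--Study form in the hyperplane class. Then the integral of $G_1^*\FS\wedge\cdots\wedge G_k^*\FS$ over the common domain of the maps is at most $D^k$.
\end{enumerate}

\section{Construction of Models}\label{sec_constr}

On the chart $U:=\{x_1\neq0\}$ of $\P(V)$ we use the coordinates $u_j:=x_j/x_1$, with $u_1=1$. Let
\begin{equation*}
  \eta := \sum_{l=0}^{k-1}\binom{-u_2}{l}u_{k-l}.
\end{equation*}
Since $k\geq3$, we have $\eta=u_k+R(u_2,\ldots,u_{k-1})$ with a polynomial $R$. Put
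\begin{equation*}
  \phi(x) := x_1R(x_2/x_1,\ldots,x_{k-1}/x_1).
\end{equation*}
This function does not depend on $x_k$ and is homogeneous of degree one. Hence $\phi/x_1$ and $d\phi$ are bounded on each cone $\{|x_j|\leq C|x_1|,\ 2\leq j<k\}$. The goal of this section is the following result.

\begin{theorem}\label{thm_model}
There is $b_0\geq1$ such that for every integer $b\geq b_0$ some model $Y_b$ has the following properties:
\begin{enumerate}
\item[(I)] The functions $x_1,u_2,\ldots,u_{k-1}$ and $w:=(x_k+\phi(x))/x_1^b$ identify an open subset of $Y_b$ with $\C^k$.
\item[(II)] The derivative of $\nu^{-1}$ at $x\in T\backslash\{0\}$ has norm at most $C|x|^{-b}$.
\end{enumerate}
\end{theorem}

The invariance of our centers comes from the following lemma.

\begin{lemma}\label{lem_integral}
The function $\eta$ is constant along the projective flow of $F^s$ on $U$.
\end{lemma}

\begin{proof}
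We have $u_2(F^sx)=u_2(x)+s$. So each trajectory in $U$ meets the hyperplane $\{u_2=0\}$ exactly once, and the trajectory through $x$ does so at the time $\tau(x)=-u_2(x)$. The point $F^{\tau(x)}x$ therefore depends only on the trajectory. By \eqref{eq_flow}, $\eta(x)=u_k(F^{\tau(x)}x)$.
\end{proof}

\medskip

\begin{proof}[of Theorem~{\rm\ref{thm_model}}]
There are four steps.

\emph{Step 1.} We resolve the zero set of $\eta$. Its closure $\Sigma\subset\P(V)$ is an $F$-invariant hypersurface which is smooth in $U$. By (R), there is an equivariant composition of blow-ups $p:P'\rightarrow\P(V)$, an isomorphism over $U$, such that $P'$ and the strict transform $\Sigma'$ are smooth. Choose an invariant effective exceptional divisor $E$ such that $-E$ is $p$-ample. After replacing $E$ by a large multiple, $p$ is the blow-up of the $F$-invariant ideal sheaf $\KC:=p_*\mathcal{O}(-E)$, which is trivial on $U$.

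\emph{Step 2.} We realize this resolution over the origin of $V$. The blow-up $Y_0$ of $V$ at $0$ is the tautological line bundle over $\P(V)$. Blow up $Y_0$ along the subscheme of the zero section defined by $\KC$, and call the result $Y_1$.

Locally on $\P(V)$, let $\KC=(q_1,q_2,\ldots)$ and let $e$ be a fiber coordinate of $Y_0$; we can take for $e$ one of the $x_j$. Then the ideal of the center is $(e,q_1,q_2,\ldots)$. If $q$ is one of the $q_i$, the chart of $Y_1$ belonging to $q$ is obtained by adjoining the functions $q_i/q$ and
\begin{equation*}
  e' := e/q.
\end{equation*}
It is thus the product of the corresponding chart of $P'$ with a line having the coordinate $e'$. These charts cover a smooth $F$-invariant open set $L\subset Y_1$, which is a line bundle over $P'$.

Let $Y\rightarrow Y_1$ be the resolution given by (R). Then $Y$ is a model, it contains $L$, and it does not depend on $b$. Let $b_0$ be an exponent for which $Y$ satisfies \eqref{eq_apriori}, and let $b\geq b_0$.

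\emph{Step 3.} We create the window. The restriction $L|_{\Sigma'}$ is a smooth invariant hypersurface of $L$. It meets the zero section transversally in a copy of $\Sigma'$, which is compact and hence closed in $Y$. Blow up this copy. Then blow up the intersection of the new exceptional divisor with the strict transform of $L|_{\Sigma'}$, and continue in this way until $b-1$ blow-ups have been made. All centers are compact, smooth and invariant, and they lie over the origin. So the result is a model $Y_b$.

Let $\zeta$ be a local equation of $\Sigma'$ in $P'$. The $i$-th center is then $\{e'=\zeta/(e')^{i-1}=0\}$. Hence, near a point of $\Sigma'$, the variety $Y_b$ is the closure of the graph of
\begin{equation}\label{eq_graph}
  \left(\zeta/e',\ \zeta/(e')^2,\ \ldots,\ \zeta/(e')^{b-1}\right)\in(\P^1)^{b-1}.
\end{equation}
Over $U$ we may take $q=1$, $e'=x_1$ and $\zeta=\eta$. Here $Y$ has the coordinates $x_1,u_2,\ldots,u_{k-1},\eta$, and the last blow-up has a chart in which $\eta$ is replaced by $\eta/x_1^{b-1}=w$. This proves (I).

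\emph{Step 4.} We prove (II). The map into $Y$ has derivative at most $C|x|^{-b_0}$ near the origin. By compactness, it therefore suffices to bound the spherical derivatives of the functions \eqref{eq_graph} near each point of $\Sigma'$. In such a neighborhood, $|e|\asymp|x|$, and $q$, $e'$ and the $q_i/q$ are bounded. In particular, $|x|\leq C|q|$.

As functions of $x$, local holomorphic functions on $\P(V)$ have derivative at most $C|x|^{-1}$. Since $\zeta$ is locally a holomorphic function of the coordinates of $\P(V)$ and of the $q_i/q$, we get
\begin{equation*}
  \|d\zeta\|\leq\frac{C}{|q||x|},\qquad \frac{\|de'\|}{|e'|}\leq\frac{\|de\|}{|e|}+\frac{\|dq\|}{|q|}\leq\frac{C}{|q||x|}\leq\frac{C}{|x|^2}.
\end{equation*}
For $1\leq i\leq b-1$, the spherical derivative of $\zeta/(e')^i$ is therefore
\begin{equation*}
  \frac{\|(e')^id\zeta-i\zeta(e')^{i-1}de'\|}{|\zeta|^2+|e'|^{2i}} \leq \frac{\|d\zeta\|}{|e'|^i}+i\frac{\|de'\|}{|e'|} \leq \frac{C|q|^{i-1}}{|x|^{i+1}}+\frac{C}{|x|^2}\leq\frac{C}{|x|^b},
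\end{equation*}
as required.
\end{proof}

\begin{example}\label{ex_three}
For $k=3$ we have $\eta=u_3-u_2(u_2-1)/2$, and $\Sigma$ is the smooth conic
\begin{equation*}
  2x_1x_3-x_2^2+x_1x_2=0.
\end{equation*}
No resolution is needed, so $Y=Y_0$ and $b_0=1$. The threefold $X$ arises from $T$ by blowing up the origin, then this conic, and then its successive lifts along the cone over the conic. In total, $b-1$ rational curves are blown up.
\end{example}

\section{Counting Orbits}\label{sec_count}

In this section, $(X,f)$ is the system of a model, $b\geq1$ is an integer, and
\begin{equation*}
  a := b+k-2.
\end{equation*}
Both estimates lead to the exponent
\begin{equation}\label{eq_exponent}
  k(k-1)+\frac{kb-1}{a} = k^2-\frac{(k-1)^2}{a}.
\end{equation}

\subsection{Returns to the Window}

For small $\rho>0$ let $W:=\{x\in T : \rho/2\leq|x_1|\leq\rho\}$, and let $\mu$ be the normalized Lebesgue measure on this invariant set. The \emph{window} is the set $A$ of all $x\in V$ with
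\begin{equation*}
  \frac{\rho}{2}\leq|x_1|\leq\rho,\qquad |x_j|\leq\frac{|x_1|}{3}\quad(2\leq j<k),\qquad |x_k+\phi(x)|\leq|x_1|^b.
\end{equation*}
Since $|x|\leq C\rho$ on $A$, we can regard $A$ as a subset of $W$. We have $\vol W\asymp\rho^2$ and $\vol A\asymp\rho^{2(k-1)+2b}$, so that $\mu(A)\asymp\rho^{2a}$.

\begin{lemma}\label{lem_pairs}
For small $\rho$ and all $m\geq1$ we have $\mu(A\cap F^{-m}A)\leq C\rho^{4a}$.
\end{lemma}

\begin{proof}
If $m\leq1/(4\rho)$ and $x\in A$, then $|x_1|/3<|x_2+mx_1|<1/2$. So the intersection is empty, and we may assume that $m>1/(4\rho)$.

We need an elementary observation. Let $\psi$ be a complex function on the disk $|z|\leq\rho$ such that $\psi(z)-mz$ has Lipschitz constant at most $m/2$, and let $0<\delta\leq1$. Then
\begin{equation}\label{eq_area}
  \mbox{the set of $z$ with $\operatorname{dist}(\psi(z),\Z[i])\leq\delta$ has area at most $C\rho^2\delta^2$.}
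\end{equation}
Indeed, the image of $\psi$ has diameter at most $3m\rho$, so it comes within $\delta$ of at most $C(m\rho)^2$ lattice points. Each of them contributes a set of diameter at most $4\delta/m$.

Now let $x\in A$, and suppose that $F^mx$ is congruent modulo $\Z[i]^k$ to $\tilde{x}\in A$. By \eqref{eq_flow},
\begin{equation*}
  \tilde{x}_j\equiv x_j+mx_{j-1}+\gamma_j \pmod{\Z[i]},\qquad 2\leq j\leq k,
\end{equation*}
where $\gamma_j$ depends only on $m$ and $x_1,\ldots,x_{j-2}$. For $j<k$ it follows that $mx_{j-1}+\gamma_j$ is within $\rho$ of $\Z[i]$. By \eqref{eq_area}, each of the variables $x_1,\ldots,x_{k-2}$ is thus confined to a set of area at most $C\rho^4$ once the preceding ones are fixed.

Fix all of $x_1,\ldots,x_{k-2}$. As $\rho$ is small, they determine $\tilde{x}_1,\ldots,\tilde{x}_{k-2}$ and the difference $\gamma:=\tilde{x}_{k-1}-x_{k-1}$, which satisfies $|\gamma|\leq\rho$. The congruence for $j=k$ and the last inequality in the definition of $A$ show that
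\begin{equation*}
  \psi(z) := mz+\gamma_k-\phi(x_1,\ldots,x_{k-2},z)+\phi(\tilde{x}_1,\ldots,\tilde{x}_{k-2},z+\gamma)
\end{equation*}
is within $2\rho^b$ of $\Z[i]$ at $z=x_{k-1}$. The two terms containing $\phi$ have bounded derivatives on $|z|\leq\rho$, while $m$ is large. So \eqref{eq_area} confines $x_{k-1}$ to a set of area at most $C\rho^{2+2b}$. Finally, $x_k$ lies in a disk of radius $\rho^b$. By Fubini's theorem,
\begin{equation*}
  \vol(A\cap F^{-m}A)\leq C\rho^{4(k-2)}\rho^{2+2b}\rho^{2b}=C\rho^{4a+2}.
\end{equation*}
Dividing by $\vol W$ gives the assertion.
\end{proof}

\begin{lemma}\label{lem_visits}
There is an integer $M$ with the following property. For every large integer $\ell$, put $\rho:=\ell^{-1/(2a)}$ and $n:=M\ell$. Then there is a set $W'\subset W$ with $\vol W'\geq c\rho^2$ such that the orbit of each $x\in W'$ visits $A$ at $k$ times in $[0,n)$ with mutual distances at least $\ell$.
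\end{lemma}

\begin{proof}
Let $N(x)$ be the number of $m\in[0,\ell)$ with $F^mx\in A$. Then $\int N\,d\mu=\ell\mu(A)\asymp1$. Lemma \ref{lem_pairs} gives $\int N^2d\mu\leq\ell\mu(A)+C\ell^2\rho^{4a}\leq C$. By the Cauchy--Schwarz inequality, $\mu(N>0)\geq c_0$ for some $c_0>0$ independent of $\ell$.

Choose $M\geq4k/c_0$ and cut $[0,n)$ into $M$ intervals of length $\ell$. The number of intervals during which an orbit visits $A$ is at most $M$, and its mean is at least $c_0M$ by the invariance of $\mu$. Hence it is at least $c_0M/2\geq2k$ on a set $W'$ with $\mu(W')\geq c_0/2$. Take one visit from every second one of these intervals.
\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop_lower}
If the model satisfies (I), then $\hpol(f)\geq k^2-(k-1)^2/a$.
\end{proposition}

\begin{proof}
For a small fixed $\rho_0$, all windows with $\rho\leq\rho_0$ lie in the compact subset $\{|x_1|\leq\rho_0,\ |u_j|\leq1/3,\ |w|\leq1\}$ of the chart (I), which we view in $X$. Choose $\ep>0$ so small that the closed $\ep$-neighborhood of this set lies in the part of the chart where $|u_j|\leq1$ and $|w|\leq2$. We also require that points at distance at most $\ep$ in $X$ have images at distance at most $1/8$ in $T$. This choice does not depend on $\rho$.

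Let $\rho$, $n$ and $W'$ be as in Lemma \ref{lem_visits}. Take $x\in W'$ and $x'\in W$ with $d_n(x,x')\leq\ep$, and let $y\in V$ be the shortest lift of $x'-x$. Since $F$ has norm $2$, induction shows that $F^my$ is the shortest lift of $F^mx'-F^mx$ for $0\leq m<n$. In particular $|F^my|\leq1/8$ at these times. Lemma \ref{lem_box} gives $y\in B_n(C)$, and hence
\begin{equation}\label{eq_slow}
  |(F^my)_j|\leq C/n \mbox{\quad for\ } j<k,\ 0\leq m<n.
\end{equation}

Let $m$ be one of the $k$ visiting times of $x$, and put $z:=F^mx$ and $z':=F^mx'$. By the choice of $\ep$, both points have norm at most $C\rho$, so that $z'-z=F^my$ in $V$. Moreover,
\begin{equation*}
  |z_k+\phi(z)|\leq\rho^b,\qquad |z'_k+\phi(z')|\leq2\rho^b.
\end{equation*}
Since $1/n\asymp\rho^{2a}$ is much smaller than $\rho$, estimate \eqref{eq_slow} shows that the segment from $z$ to $z'$ stays in a fixed cone on which $d\phi$ is bounded. As $\phi$ does not depend on the last coordinate, $|\phi(z')-\phi(z)|\leq C/n\leq C\rho^b$. Therefore,
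\begin{equation*}
  |(F^my)_k| = |z'_k-z_k|\leq C\rho^b
\end{equation*}
at all $k$ visiting times. A second application of Lemma \ref{lem_box}(b) yields $y\in B_n(C\rho^b)$.

Thus the closed $d_n$-ball of radius $\ep$ about a point of $W'$ meets $W$ in a set of volume at most $C\rho^{2kb}n^{-k(k-1)}$. The balls about the points of a maximal $(n,\ep)$-separated subset of $W'$ cover $W'$. Consequently,
\begin{equation*}
  S(n,\ep)\geq c\rho^{2-2kb}n^{k(k-1)}.
\end{equation*}
Since $\rho\asymp n^{-1/(2a)}$, the assertion follows from \eqref{eq_exponent}.
\end{proof}

\subsection{The Upper Bound}

We now assume (II) instead of (I). We fix $\ep>0$, let $n$ be large, and put
\begin{equation*}
  t := n^{-1/(2a)},\qquad \lambda := t^{2-2b} = nt^{2k-2}.
\end{equation*}
For $p\in T$, let $H(p)$ be the set of $m\in[0,n)$ with $|F^mp|\leq7t$. The first lemma is a local version of the volume argument in \cite{Gro,CPR}.

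\begin{lemma}\label{lem_local}
An $(n,\ep)$-separated subset of $(p+B_n(t))\backslash\{0\}$ has at most $C(\lambda+\#H(p))^k$ elements, with $C$ independent of $p$.
\end{lemma}

\begin{proof}
Write $H=H(p)$, and let $\Omega$ be the interior of $B_n(2t)$. By Lemma \ref{lem_box}(a), $|F^my|\leq6t$ for $y\in\Omega$ and $0\leq m<n$. So $|F^m(p+y)|\geq t$ if $m\notin H$. If $m\in H$, let $z_m\in V$ be the shortest lift of $F^mp$, and put $G_m(y):=G(z_m+F^my)$. This is a rational map to $\P^r$ whose degree is bounded independently of $m$, $n$ and $p$. With $\xi(y):=(t^{-b}n^{k-j}y_j)_{j=1}^k$, define
\begin{equation*}
  \Psi(y) := \left(\xi(y),(G_m(y))_{m\in H}\right)\in\C^k\times(\P^r)^H.
\end{equation*}
The closure $\Gamma$ of its image in $\xi(\Omega)\times(\P^r)^H$ is an analytic set of pure dimension $k$.

Let $y,y'\in B_n(t)$, and suppose that $\Psi(y)$ and $\Psi(y')$ have distance at most $\delta$ in each factor. Then $y'-y\in B_n(\delta t^b)$, so $|F^m(y'-y)|\leq3\delta t^b$ for $0\leq m<n$. For $m\notin H$, property (II) shows that $f^m(p+y)$ and $f^m(p+y')$ have distance at most $C\delta$ in $X$, with $C$ independent of $\delta$. For $m\in H$, these two points are $3\delta$-close in both factors of $V\times\P^r\supset Y$. Hence there is $\delta\in(0,1)$, depending only on $X$ and $\ep$, for which $d_n(p+y,p+y')\leq\ep$.

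A separated set therefore gives points of $\Gamma$ about which the products of balls of radius $\delta/2$ are pairwise disjoint. These products lie in $\xi(\Omega)\times(\P^r)^H$, because $t^{1-b}\geq1$. In each factor $\P^r$, choose a standard affine chart centered at the given point. The product of balls then contains a Euclidean ball of radius $c\delta$, on which the product metric and the Euclidean metric are comparable, with constants independent of $H$. By (L), each of our points accounts for a volume of at least $c$ in $\Gamma$.

It remains to bound the volume of $\Gamma$. The map $t^{b-1}\xi$ sends $\Omega$ onto the polydisk of radius $2$. Hence the pull-back of the Euclidean K\"ahler form by $\xi$ is at most $C\lambda\,G_*^*\FS$ on $\Omega$, where $G_*:=[1:t^{b-1}\xi]$ takes values in $\P^k$. By Wirtinger's formula, the volume of $\Gamma$ is at most
\begin{equation*}
  C\int_{\Omega}\Big(\lambda\,G_*^*\FS+\sum_{m\in H}G_m^*\FS\Big)^k.
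\end{equation*}
Expanding the power and applying (B) to each term gives the bound $C(\lambda+\#H)^k$.
\end{proof}

Next we show that $\#H(p)$ is on average no larger than $C\lambda$.

\begin{lemma}\label{lem_moment}
Let $N(x)$ be the number of $m\in[0,n)$ with $|F^mx|\leq9t$. If $a>(k-1)^2$, then $\int_TN^k\leq Ct^2\lambda^k$.
\end{lemma}

\begin{proof}
Let $Q:=\lfloor1/(18t)\rfloor$, and consider the product of Fej\'er kernels
\begin{equation*}
  \chi(\alpha+i\alpha') := 9\left(\frac{\sin\pi Q\alpha}{Q\sin\pi\alpha}\right)^2\left(\frac{\sin\pi Q\alpha'}{Q\sin\pi\alpha'}\right)^2
\end{equation*}
on $\C/\Z[i]$. Its frequencies in $\Z^2$ have maximum norm less than $Q$. Moreover, $0\leq\chi\leq9$, $\int\chi\leq Ct^2$, and $\chi(z)\geq1$ for $|z|\leq9t$. Write
\begin{equation*}
  \prod_{j=2}^k\chi(x_j)=\kappa+\Phi(x),\qquad \Theta:=\sum_{m=0}^{n-1}\Phi\circ F^m,
\end{equation*}
where $\kappa\leq Ct^{2k-2}$ is the mean of the product. Then $N\leq n\kappa+\Theta$ and $|\Theta|\leq Cn$. Since $N$ vanishes unless $|x_1|\leq9t$, we obtain
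\begin{equation}\label{eq_split}
  \int_TN^k\leq Ct^2\lambda^k+Cn^{k-2}\int_T\chi(x_1)\Theta^2.
\end{equation}

The last integral equals $\sum_{0\leq m,m'<n}I_{|m-m'|}$, where
\begin{equation*}
  I_m := \int_T\chi(x_1)\,\Phi\cdot(\Phi\circ F^m).
\end{equation*}
We have $|I_m|\leq C\int\chi(x_1)|\Phi|\leq Ct^{2k}$ for all $m$. Each frequency $(\theta_1,\ldots,\theta_k)\in(\Z^2)^k$ of $\Phi$ is nonzero and has $\theta_1=0$. Let $j\geq2$ be the largest index with $\theta_j\neq0$. Composition with $F^m$ turns the component with index $j-1$ into $\theta_{j-1}+m\theta_j$, which has norm greater than $Q$ if $m\geq2Q$. But all components of all frequencies of $\chi(x_1)\Phi$ have norm less than $Q$. Hence $I_m=0$ for $m\geq2Q$.

So the second term in \eqref{eq_split} is at most $Cn^{k-1}t^{2k-1}$. Finally,
\begin{equation*}
  \frac{n^{k-1}t^{2k-1}}{t^2\lambda^k} = t^{2a-2(k-1)^2-1}\leq1,
\end{equation*}
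because $a$ is an integer greater than $(k-1)^2$.
\end{proof}

\begin{proposition}\label{prop_upper}
If the model satisfies (II) and $a>(k-1)^2$, then $\hpol(f)\leq k^2-(k-1)^2/a$.
\end{proposition}

\begin{proof}
Separation is an open condition, so it suffices to count separated sets in the dense subset $T\backslash\{0\}$ of $X$. We use the following covering argument. Given $K\subset T$ and $0<\delta<1/2$, take a maximal set $\PC\subset K$ for which the boxes $p+B_n(\delta/2)$, $p\in\PC$, are disjoint. Then the boxes $p+B_n(\delta)$ cover $K$.

First let $K=\{\rho\leq|x_1|\leq2\rho\}$ with $t\leq\rho\leq1$. For small $\delta$, we can cover $K$ by at most $C\rho^2/\vol B_n(\delta\rho^b)$ translates of $B_n(\delta\rho^b)$. All iterates of these boxes stay in $\{|x_1|\geq\rho/2\}$. By Lemma \ref{lem_box}(a) and (II), each box has $d_n$-diameter at most $\ep$ if $\delta$ is small enough in terms of $X$ and $\ep$. We sum over $\rho=t,2t,4t,\ldots$. This shows that a separated set has at most
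\begin{equation}\label{eq_total}
  Ct^{2-2kb}n^{k(k-1)}
\end{equation}
points with $|x_1|\geq t$.

Now let $K=\{|x_1|\leq t\}$, and choose $\PC$ as above with $\delta=t$. Then $\#\PC\leq Ct^2/\vol B_n(t)$. For $x\in p+B_n(t/2)$, Lemma \ref{lem_box}(a) gives $\#H(p)\leq N(x)$. By Lemmas \ref{lem_local} and \ref{lem_moment}, the number of points of a separated set in $K$ is at most
\begin{equation*}
  C\sum_{p\in\PC}\left(\lambda^k+(\#H(p))^k\right) \leq \frac{C}{\vol B_n(t)}\left(t^2\lambda^k+\int_TN^k\right)\leq\frac{Ct^2\lambda^k}{\vol B_n(t)}.
\end{equation*}
The right-hand side is again of the form \eqref{eq_total}. Since $t=n^{-1/(2a)}$, the assertion follows from \eqref{eq_exponent}.
\end{proof}

\section{The Main Theorem}\label{sec_mt}

We can now prove the result stated in the introduction.

\begin{theorem}\label{thm_main}
Let $k\geq3$.
\begin{enumerate}
\item[(a)] For every sufficiently large integer $a$, there is an automorphism $f$ of a complex projective manifold of dimension $k$ with zero topological entropy and
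\begin{equation*}
  \hpol(f)=k^2-\frac{(k-1)^2}{a}.
\end{equation*}
For $k=3$ this holds for all $a\geq5$.
\item[(b)] The supremum of $\hpol(f)$ over all zero entropy automorphisms of complex projective manifolds of dimension $k$ equals $k^2$. In particular, no smaller bound is valid for compact K\"ahler manifolds of dimension $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a>(k-1)^2$ be so large that $b:=a-k+2\geq b_0$. For $k=3$, Example \ref{ex_three} shows that every $a\geq5$ qualifies. Take the system $(X,f)$ of the model $Y_b$ from Theorem \ref{thm_model}. Propositions \ref{prop_lower} and \ref{prop_upper} give the value of $\hpol(f)$. As it is finite, the topological entropy vanishes. This proves (a).

Letting $a\rightarrow\infty$ shows that the supremum in (b) is at least $k^2$. The opposite inequality is the combination of $\hpol(f)\leq\plov(f)$ from \cite[Section 2]{CPR} with $\plov(f)\leq k^2$ from \cite{HJ1}.
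\end{proof}

\begin{remark}
By \eqref{eq_apriori}, every model satisfies (II) for all large $b$. So Proposition \ref{prop_upper} shows that the system of any model has polynomial entropy strictly less than $k^2$. We do not know whether some other automorphism in dimension $k\geq3$ attains the supremum.
\end{remark}

\begin{remark}
In dimension one, the bound $k^2$ is attained by M\"obius maps with a wandering orbit \cite{CPR}. Surfaces are not treated here. Our construction does not apply to them, because for $k=2$ the first integral $\eta$ vanishes identically.
\end{remark}

\end{document}
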